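\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\def\F{{\mathcal F}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Hall's Conjecture for Intersection Size Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study families of $m$ sets of size $k$ in which any two members share exactly $\lambda$ points and no point lies in every member. A conjecture attributed to Hall states that $m\le k(k-1)/\lambda+1$ when $k$ is large in terms of $\lambda$. It is known to hold for $\lambda\le3$.

For $\lambda=4$ and $k\ge404$, we prove the conjectured bound for every family that does not have exactly two points of degree greater than $m/2$, and we show that it is attained for infinitely many $k$. When there are exactly two such points, we prove the bound only under an additional hypothesis, so the case $\lambda=4$ is not fully settled. We also show that, for every $\lambda\ge3$ and with no additional hypothesis on the family, $m\le(n+2)(n+3)/3+1$ whenever $n=k-\lambda\ge12\lambda$.
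\end{abstract}

\section{Introduction}\label{sec:intro}

A family of finite sets is \emph{$\lambda$-intersecting} if any two distinct members have exactly $\lambda$ points in common, and \emph{non-trivial} if no point belongs to all members. The basic examples are the block sets of symmetric designs. A symmetric design with block size $k$ and index $\lambda$ has $k(k-1)/\lambda+1$ blocks, and Stanton and Mullin~\cite{SM} conjectured that every non-trivial $\lambda$-intersecting family of $m$ sets of size $k$ satisfies
\begin{equation}\label{eq:SM}
m\le\frac{k(k-1)}{\lambda}+1.
\end{equation}
Hall~\cite{Hall} showed that this is true for $\lambda\le2$, and gave counterexamples for every $\lambda\ge3$. Chowdhury~\cite{Ch} attributes to him the following weaker statement.

\begin{conjecture}\label{conj:Hall}
For each $\lambda$, the bound~\eqref{eq:SM} holds for all sufficiently large $k$.
\end{conjecture}

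Chowdhury~\cite{Ch} proved the case $\lambda=3$. The conjecture was recently restated by Cambie, Kim, Lee, Liu and Tran~\cite[Conjecture~6.1]{CKLLT}, who note that they could not locate it in Hall's paper. For fixed $\lambda\ge4$, the best published upper bounds that we know of are of the form $(1+o(1))k^2$. They go back to Deza~\cite{Deza} and apply to all families that are not sunflowers.

In the present paper, we first lower the leading constant in this general bound from $1$ to $1/3$. More precisely, we show that the bound for $\lambda=3$, written in terms of $n=k-\lambda$, remains valid for every larger $\lambda$ once $n\ge12\lambda$ (Theorem~\ref{thm:third}).

Our main concern is the case $\lambda=4$. Call a point \emph{heavy} if it lies in more than half of the members, and \emph{light} otherwise. For large $k$, a family violating~\eqref{eq:SM} must have two or three heavy points. With three heavy points there is no room to spare, since we construct infinitely many such families attaining~\eqref{eq:SM} with equality (Theorem~\ref{thm:constr}). We prove that the bound nevertheless holds in this case. With two heavy points we fall short of a complete proof, and obtain~\eqref{eq:SM} only when no two light points lie together in three members (Corollary~\ref{cor:four}).

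The division of the points into heavy and light ones is due to Deza~\cite{Deza}, and it also underlies the arguments of Hall and Chowdhury. Our additional step is to compare members that miss different heavy points. The points common to all these members control both their number and the number of remaining members, in opposite directions.

\subsection{Overview}
Section~\ref{sec:defs} fixes the notation and restricts the number of heavy points. Section~\ref{sec:one} treats families with $\lambda-1$ heavy points, and Section~\ref{sec:bounds} derives the upper bounds. Section~\ref{sec:constr} gives the families attaining equality. Section~\ref{sec:concl} describes what remains open.

\section{Definitions and basic properties}\label{sec:defs}

Throughout, $\F$ is a non-trivial $\lambda$-intersecting family of $m$ sets of size $k$, and $n:=k-\lambda$ is its \emph{order}. The \emph{degree} of a point is the number of members containing it, and $h$ denotes the number of heavy points. The \emph{light part} of a member is its set of light points. We write
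\[
B_j(n):=\frac{(n+j)(n+j-1)}{j}+1,
\]
so that~\eqref{eq:SM} reads $m\le B_\lambda(n)$. In particular,
\[
B_3(n)=\frac{n^2+5n+9}{3},\qquad B_4(n)=\frac{n(n+7)}{4}+4.
\]

\begin{definition}
A member of $\F$ is \emph{ordinary} if it contains every heavy point, and \emph{exceptional} otherwise. We denote the numbers of ordinary and exceptional members by $T$ and $t$, respectively.
\end{definition}

Since $\F$ is non-trivial, each heavy point is missed by some exceptional member. The next lemma is Deza's inequality~\cite{Deza}, and we include a proof for completeness.

\begin{lemma}\label{lm:deza}
The degree $d$ of any point satisfies $d(m-d)\le nm$.
\end{lemma}
\begin{proof}
Let $N$ be the incidence matrix of $\F$, with rows indexed by members, so that $NN^{\top}=nI+\lambda J$. Let $z$ be the column of the given point minus $d/m$ times the all-one vector, and put $s:=\|z\|^2=d(m-d)/m$. The entries of $z$ sum to zero, so $\|N^{\top}z\|^2=ns$. The entry of $N^{\top}z$ at the given point is $s$. Hence $s^2\le ns$.
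\end{proof}

\begin{lemma}\label{lm:heavy}
Let $j\in\{3,4\}$, $\lambda\ge j$ and $n\ge12\lambda$, and suppose that $m>B_j(n)$. Then the following hold:
\begin{enumerate}[(a)]
\item\label{h:deg} each light point lies in at most $n+j$ members, and each heavy point is missed by at most $n+j$ members, so that $t\le h(n+j)$;
\item\label{h:mem} each member contains at least $\lambda-j+1$ heavy points;
\item\label{h:num} $\lambda-j+2\le h\le\lambda-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $K:=n+j$. Since $K-1\ge12\lambda\ge3j\lambda$, we have $m>K(K-1)/j\ge3\lambda K$. Moreover,
\[
j(j+1)B_j(n)-j(K+1)^2=K^2-(3j+1)K+j^2>0,
\]
so $(j+1)m>(K+1)^2$. If some degree $d$ satisfied $K+1\le d\le m-K-1$, we would get
\[
d(m-d)\ge(K+1)(m-K-1)=nm+(j+1)m-(K+1)^2>nm,
\]
contrary to Lemma~\ref{lm:deza}. As $m>2K$, this proves~\ref{h:deg}.

Suppose that a member $G$ contains exactly $\lambda-\mu$ heavy points, where $\mu\ge j$. Then $G$ has $n+\mu$ light points, and every other member contains at least $\mu$ of them. By~\ref{h:deg}, we have $\mu(m-1)\le(n+\mu)(K-1)$. Since $(n+\mu)/\mu\le(n+j)/j$, it follows that $m\le B_j(n)$. This contradiction proves~\ref{h:mem}.

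By~\ref{h:mem} there is a heavy point. A member missing this point contains at least $\lambda-j+1$ other heavy points, so $h\ge\lambda-j+2$. Finally, suppose that there is a set $H$ of $\lambda$ heavy points. At least $m-\lambda K>2\lambda K>k$ members contain $H$, and these are pairwise disjoint outside $H$. Some member $G$ does not contain $H$, so $G$ meets each of them outside $H$. This gives $|G|>k$, which is impossible, and~\ref{h:num} follows.
\end{proof}

\section{Families with $\lambda-1$ heavy points}\label{sec:one}

In this section, we assume the hypotheses of Lemma~\ref{lm:heavy} for some $j\in\{3,4\}$, and we further assume that $h=\lambda-1$. The light parts of the ordinary members will be called \emph{lines}. Each line has $n+1$ points, and any two lines have exactly one point in common. In particular, two points lie on at most one line. We write $r(x)$ for the number of lines through a point $x$. Since $\lambda\le n/12$, Lemma~\ref{lm:heavy}~\ref{h:deg} gives
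\begin{equation}\label{eq:t}
t\le(\lambda-1)(n+j)\le\left(\frac{n}{12}-1\right)(n+j).
\end{equation}

\begin{lemma}\label{lm:oval}
Every exceptional member misses exactly one heavy point.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:heavy}~\ref{h:mem}, a member misses at most $j-2$ heavy points. It therefore suffices to rule out a member missing two of them when $j=4$. The light part of such a member has $n+3$ points and meets every line in three points. Counting pairs of its points, we get $3T\le\binom{n+3}{2}$. Together with~\eqref{eq:t}, this yields
\[
m\le\frac{(n+3)(n+2)}{6}+\left(\frac n{12}-1\right)(n+4)=\frac{3n^2+2n-36}{12}<B_4(n),
\]
a contradiction.
\end{proof}

We call the light parts of the exceptional members \emph{ovals}. By Lemma~\ref{lm:oval}, an oval has $n+2$ points and meets every line in exactly two points. Two ovals have three common points if the corresponding members miss different heavy points, and two common points otherwise. Since $h\ge2$, there is at least one pair of the former kind.

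The lines through a point $x$ have no other common points, and each of them meets a given oval twice. Thus
\begin{equation}\label{eq:r}
r(x)\le n+1\ \text{ if $x$ lies on some oval,}\qquad r(x)\le\frac{n+2}{2}\ \text{ if some oval misses $x$.}
\end{equation}

\begin{lemma}\label{lm:pair}
Let $A$ and $B$ be ovals with $A\cap B=\{x_1,x_2,x_3\}$, and put $R:=r(x_1)+r(x_2)+r(x_3)$. Then
\[
T\le\frac{n(n+7)}{4}+1\qquad\text{and}\qquad T\le\frac{(n-1)^2+3R}{4}.
\]
\end{lemma}
\begin{proof}
Let $T_i$ be the number of lines containing exactly $i$ points of $A\cap B$, so that $T=T_0+T_1+T_2$ and $R=T_1+2T_2$. Such a line contains $(2-i)^2$ pairs from $(A\setminus B)\times(B\setminus A)$. There are $(n-1)^2$ of these pairs, and each lies on at most one line. Hence $4T_0+T_1\le(n-1)^2$, and
\begin{equation}\label{eq:4T}
4T\le(n-1)^2+3T_1+4T_2.
\end{equation}
A line counted by $T_1$ is determined by its point in $A\cap B$ and its point in $A\setminus B$, so $T_1\le3(n-1)$. Similarly, $T_2\le3$. Substituting these bounds in~\eqref{eq:4T} gives the first claim. The second follows from $3T_1+4T_2\le3R$.
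\end{proof}

Let $C$ be the set of points lying on all ovals, and put $c:=|C|$, so that $c\le3$. By~\eqref{eq:r} and Lemma~\ref{lm:pair}, a small value of $c$ forces the number of lines to be small. The next lemma shows that a large value of $c$ does the same for the number of ovals.

\begin{lemma}\label{lm:cs}
Let $T'$ be the number of lines disjoint from $C$. Then
\[
t\left(1+c-\frac{4n}{T'+n}\right)\le n.
\]
\end{lemma}
\begin{proof}
The claim is trivial if $T'=0$, so assume that $T'>0$. Let $f$ be the sum of the characteristic vectors of the sets $A\setminus C$, where $A$ runs over the ovals. Let $g$ be the sum of the characteristic vectors of the lines disjoint from $C$. Then
\begin{align*}
\langle f,g\rangle&=2tT',\\
\|g\|^2&=T'(n+1)+T'(T'-1)=T'(T'+n),\\
\|f\|^2&\le t(n+2-c)+t(t-1)(3-c)\le t\bigl(n+(3-c)t\bigr).
\end{align*}
The Cauchy--Schwarz inequality gives $4tT'/(T'+n)\le n+(3-c)t$, which rearranges to the claim.
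\end{proof}

\section{Upper bounds}\label{sec:bounds}

We begin with the bound that holds for all families.

\begin{theorem}\label{thm:third}
Let $\lambda\ge3$ and $n=k-\lambda\ge12\lambda$. Then any non-trivial $\lambda$-intersecting family of $k$-sets has at most
\[
\frac{(n+2)(n+3)}{3}+1
\]
members.
\end{theorem}
\begin{proof}
Suppose that $m>B_3(n)$. Lemma~\ref{lm:heavy}~\ref{h:num} with $j=3$ gives $h=\lambda-1$, so the results of Section~\ref{sec:one} apply. By Lemma~\ref{lm:pair} and~\eqref{eq:t},
\[
m=T+t\le\frac{n(n+7)}{4}+1+\left(\frac n{12}-1\right)(n+3)=\frac{n^2+3n-6}{3}<B_3(n),
\]
a contradiction.
\end{proof}

For $\lambda\ge4$, the constant $1/3$ can be replaced by $1/4$ outside one situation.

\begin{theorem}\label{thm:quarter}
Let $\lambda\ge4$ and $n=k-\lambda\ge100\lambda$. Let $\F$ be a non-trivial $\lambda$-intersecting family of $k$-sets with
\begin{equation}\label{eq:big}
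m>\frac{n(n+7)}{4}+\lambda.
\end{equation}
Then $\F$ has exactly $\lambda-2$ heavy points, and some two light points lie together in at least three ordinary members.
\end{theorem}
\begin{proof}
Note that $n\ge400$ and $m>B_4(n)$. By Lemma~\ref{lm:heavy} with $j=4$, we have $h\in\{\lambda-2,\lambda-1\}$.

Suppose first that $h=\lambda-1$, and use the notation of Section~\ref{sec:one}. If $c=3$, then any two ovals have three common points, so no two exceptional members miss the same heavy point. Thus $t=\lambda-1$, and Lemma~\ref{lm:pair} gives $m\le n(n+7)/4+\lambda$, contrary to~\eqref{eq:big}.

We may therefore assume that $c\le2$. Take two ovals with three common points. Exactly $c$ of these points lie on all ovals, so~\eqref{eq:r} gives
\[
R\le c(n+1)+(3-c)\frac{n+2}{2}=\frac{(3+c)n}{2}+3.
\]
By Lemma~\ref{lm:pair},
\begin{equation}\label{eq:Tc}
T\le\frac{n^2}{4}+\frac{5+3c}{8}\,n+\frac52.
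\end{equation}
Next, we bound $t$. We have $t\le(n/100-1)(n+4)\le n^2/100$, so $T=m-t>0.24n^2+7n/4$. By~\eqref{eq:r}, at most $2(n+1)$ lines meet $C$, and hence $T'+n\ge T-n-2>0.24n^2$. It follows that
\[
\varepsilon:=\frac{4n}{T'+n}<\frac{17}{n}<\frac12.
\]
Lemma~\ref{lm:cs} now gives
\begin{equation}\label{eq:tc}
t\le\frac{n}{1+c-\varepsilon}\le\frac{n}{1+c}+\frac{2\varepsilon n}{(1+c)^2}\le\frac{n}{1+c}+\frac{34}{(1+c)^2}.
\end{equation}
Adding~\eqref{eq:Tc} and~\eqref{eq:tc}, we obtain
\[
m-\frac{n^2}{4}\le
\begin{cases}
13n/8+37&\text{if }c=0,\\
3n/2+11&\text{if }c=1,\\
41n/24+7&\text{if }c=2.
\end{cases}
\]
For $n\ge400$, each of these quantities is less than $7n/4$, which again contradicts~\eqref{eq:big}. Consequently, $h=\lambda-2$.

By Lemma~\ref{lm:heavy}~\ref{h:mem}, each exceptional member misses exactly one heavy point. Since $h\ge2$, we can choose two members missing different heavy points. Let $A$ and $B$ be their light parts. Then $|A|=|B|=n+3$ and $|A\cap B|=4$, and every ordinary member meets each of $A$ and $B$ in three points. By Lemma~\ref{lm:heavy}~\ref{h:deg}, the number of ordinary members disjoint from $A\cap B$ is at least
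\[
m-(\lambda+2)(n+4)>\frac{n^2}{4}-0.015n\cdot1.01n>\frac{2n^2}{9}.
\]
Each of these members contains nine of the $(n-1)^2$ pairs in $(A\setminus B)\times(B\setminus A)$. Some pair therefore lies in more than two of them.
\end{proof}

For $\lambda=4$, the right-hand side of~\eqref{eq:big} is exactly $B_4(n)$, so we get the following result on Conjecture~\ref{conj:Hall}.

\begin{corollary}\label{cor:four}
Let $k\ge404$, and let $\F$ be a non-trivial $4$-intersecting family of $m$ sets of size $k$. Suppose that at least one of the following holds:
\begin{enumerate}[(a)]
\item\label{four:h} the number of heavy points is different from two;
\item no two light points lie together in three members.
\end{enumerate}
Then $m\le k(k-1)/4+1$.
\end{corollary}

\section{Constructions}\label{sec:constr}

We now show that Corollary~\ref{cor:four} is sharp, using conics that share two points and a nucleus. For $\lambda=2$, the construction reduces to the familiar example formed by a hyperoval and its secants.

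\begin{theorem}\label{thm:constr}
Let $\lambda\ge2$ and $n\ge2\lambda$ be powers of two, and put $k=n+\lambda$. Then there is a non-trivial $\lambda$-intersecting family of $k$-sets with exactly $k(k-1)/\lambda+1$ members and exactly $\lambda-1$ heavy points.
\end{theorem}
\begin{proof}
We work in the projective plane over $\mathbb F_n$. Let $C$ consist of the points $(1:0:0)$, $(0:1:0)$ and $(0:0:1)$. For $\tau\in\mathbb F_n^*$, define
\[
O_\tau:=C\cup\{(x:\tau/x:1)\ :\ x\in\mathbb F_n^*\}.
\]
Each $O_\tau$ has $n+2$ points, and $O_\tau\cap O_\sigma=C$ for $\tau\ne\sigma$.

There are $3n$ lines meeting $C$, and each of them meets every $O_\tau$ in exactly two points. Indeed, a line through two points of $C$ contains no further point of $O_\tau$. For a line through exactly one point of $C$, the condition on $x$ fixes a nonzero value of $x$, $x^{-1}$ or $x^2$, and so has a unique solution in characteristic two.

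The remaining lines have equations $aX+bY+Z=0$ with $a,b\in\mathbb F_n^*$. Such a line meets $O_\tau$ in two points precisely when $ax^2+x+b\tau=0$ has two roots in $\mathbb F_n$. This happens if and only if $\Tr(ab\tau)=0$, where $\Tr$ is the trace to $\mathbb F_2$.

Choose an additive subgroup $\Lambda\le\mathbb F_n$ of order $\lambda$, and let $\mathcal L$ be the set of lines meeting $O_\tau$ in two points for every nonzero $\tau\in\Lambda$. The orthogonal complement of $\Lambda$ under the trace form has $n/\lambda$ elements, so
\[
|\mathcal L|=3n+(n-1)\left(\frac n\lambda-1\right).
\]
Take a set $H=\{y_\tau:\tau\in\Lambda\setminus\{0\}\}$ of $\lambda-1$ new points, and define
\[
\F:=\{\ell\cup H\ :\ \ell\in\mathcal L\}\ \cup\ \{O_\tau\cup(H\setminus\{y_\tau\})\ :\ \tau\in\Lambda\setminus\{0\}\}.
\]
All members have size $n+\lambda$. Two members of the first kind share $1+(\lambda-1)$ points, members of different kinds share $2+(\lambda-2)$ points, and two members of the second kind share $3+(\lambda-3)$ points. The size of the family is
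\[
m=|\mathcal L|+\lambda-1=\frac{n^2+(2\lambda-1)n+\lambda^2}{\lambda}=\frac{k(k-1)}{\lambda}+1.
\]
Each point of $H$ has degree $m-1$. Each point of the plane has degree at most $(n+1)+(\lambda-1)=k$, and $k<m/2$ since $k-1\ge2\lambda$. Thus $\F$ is non-trivial, and its heavy points are precisely those of $H$.
\end{proof}

Taking $\lambda=4$, we see that $k(k-1)/4+1$ is the exact maximum size of the families in Corollary~\ref{cor:four}~\ref{four:h} whenever $k=2^e+4$ with $e\ge9$.

\section{Concluding remarks}\label{sec:concl}

For $\lambda=4$ and $k\ge404$, a counterexample to~\eqref{eq:SM} must have a very specific form. After its two heavy points are deleted, all but at most $2(n+4)$ of its members become sets of size $n+2$ that pairwise share two points. The others become sets of size $n+3$ meeting each of the former in three points. By Theorem~\ref{thm:third}, the total number of members is at most $B_3(n)$. We have neither constructed nor excluded such a configuration.

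\begin{question}
Is there, for arbitrarily large $k$, a non-trivial $4$-intersecting family of $k$-sets with exactly two heavy points and more than $k(k-1)/4+1$ members?
\end{question}

By Theorem~\ref{thm:quarter}, the light parts of the ordinary members of such a family cannot be blocks of a common biplane, since some pair of points would lie in three of them.

Finally, the only examples of equality given here come from Desarguesian planes of even order. It would be interesting to know whether a plane is necessary.

\begin{question}
Let $k$ be large, and let $\F$ be a non-trivial $4$-intersecting family of $k$-sets with three heavy points and exactly $k(k-1)/4+1$ members. Must the light parts of its ordinary members be lines of a projective plane of order $k-4$?
\end{question}

\end{document}
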